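\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{appprop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\mathsf{g}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Lengths of non-simple curves as symplectic coordinates]{Lengths of Non-simple Curves as Symplectic Coordinates on Hitchin Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

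\begin{abstract}
Choi, Jung and Kim complete the eigenvalue functions of a pants decomposition to global Darboux coordinates on the $\PSL_3(\R)$-Hitchin component. We solve the same completion problem for curves with self-intersections, and for every $\PSL_n(\R)$. The length of a closed curve, or of a geodesic current, belongs to a global Darboux coordinate system if and only if it does not fill the surface. The length of one curve and any eigenvalue functions of a multicurve can be completed together whenever they commute and are independent. For several disjoint non-simple curves we give a sharp criterion in terms of a dual graph. The main tool is the monotonicity of twist coordinates along the Hamiltonian flows of length functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}
Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with an auxiliary hyperbolic metric. Its $\PSL_n(\R)$-Hitchin component $\Hit_n(\Sigma)$ carries the Atiyah-Bott-Goldman symplectic form $\omega$ \cite{G84}. For $n=2$ this is the Teichm\"uller space, and Wolpert \cite{W} shows that the lengths of the curves of a pants decomposition are one half of a global Darboux coordinate system.

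For $n=3$, Goldman \cite{G90} attaches two length parameters $\ell_i,m_i$ to each pants curve and two internal parameters to each pair of pants. We denote the logarithms of the latter by $\mathbf s_j,\mathbf t_j$. Building on H.~Kim \cite{Kim}, Choi-Jung-Kim \cite{CJK} prove that the functions $\mathbf s_j,\ell_i,m_i$ can be completed to global Darboux coordinates. Sun-Wienhard-Zhang \cite{SWZ} and Sun-Zhang \cite{SZ} construct global Darboux coordinates for all $n$. Bonahon-S\"ozen-Zeybek \cite{BSZ} show that $\omega$ is constant in the Bonahon-Dreyer coordinates \cite{BD17} of any maximal geodesic lamination.

The lengths that occur in all these systems are those of simple curves or laminations. Their Hamiltonian flows are twist flows, which are known explicitly. Much less is known when the curve crosses itself. Goldman \cite{G86} computes the Hamiltonian vector field. Camacho-Cadena, Farre and Wienhard \cite{CFW} show that the flow deforms only the subsurface supporting the curve, and they integrate it for the figure eight when $n=2$. In the moduli space of that subsurface the orbits can be periodic; see Camacho-Cadena \cite{CC} and Le Guilloux \cite{LG}. So it is not clear that such a length should have a conjugate twist coordinate. In this paper we determine when it does.

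\subsection{Statement of results}
For $[\rho]\in\Hit_n(\Sigma)$ and $\gamma\ne1$, let $\lambda_1(\gamma)>\dots>\lambda_n(\gamma)$ be the logarithms of the moduli of the eigenvalues of $\rho(\gamma)$. Put
\[
\ell^k_\gamma=\lambda_1(\gamma)+\dots+\lambda_k(\gamma),\qquad 1\le k\le n-1.
\]
A \emph{length function} is a nonempty finite sum $L=\sum c_j\ell^{k_j}_{\gamma_j}$ with $c_j>0$. We may take the $\gamma_j$ to be primitive closed geodesics, and we call them the \emph{curves} of $L$. The main example is the Hilbert length $\ell_\gamma=\ell^1_\gamma+\ell^{n-1}_\gamma=\lambda_1(\gamma)-\lambda_n(\gamma)$. If the $\gamma_j$ are replaced by nonzero geodesic currents, we speak of a \emph{generalized length function}.

A \emph{multicurve} $\cD$ is a possibly empty set of disjoint oriented simple closed geodesics. Its \emph{pieces} are the components of $\Sigma\setminus\cD$. A \emph{spectral function} of $\cD$ is a real linear combination of the $\lambda_i(\xi)$, $\xi\in\cD$. Goldman's $\ell_i$ and $m_i$ are of this kind. Two geodesics \emph{cross} if they meet transversally. We say that $L$ \emph{fills} a piece $Y$ if the geodesics supporting $L$ lie in $Y\cup\partial Y$, and every complete geodesic meeting $Y$ crosses one of those that lie in $Y$.

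A \emph{global Darboux coordinate system} is a symplectic diffeomorphism onto an open subset of the standard $(\R^{2N},\omega_0)$. A list of functions \emph{can be completed} if it is part of such a system. All our theorems hold for every $n\ge2$.

\begin{theorem}\label{thmfill}
A generalized length function on $\Hit_n(\Sigma)$ can be completed if and only if it does not fill $\Sigma$.
\end{theorem}

Commuting functions with independent differentials can always be completed near a point. Our second result says that there is no further, global, obstruction as long as only one of the functions involves non-simple curves.

\begin{theorem}\label{thmone}
Let $L$ be a length function and let $\phi_1,\dots,\phi_m$ be spectral functions of a multicurve. Then $L,\phi_1,\dots,\phi_m$ can be completed if and only if they Poisson commute and their differentials are linearly independent at every point of $\Hit_n(\Sigma)$.
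\end{theorem}

For two length functions this statement is false (Proposition \ref{counter}). Our third result replaces it. By \emph{internal coordinates} on a pair of pants $P$ we mean a smooth map $\Hit_n(P)\to\R^{(n-1)(n-2)}$ that restricts to a symplectic diffeomorphism on each leaf with fixed boundary eigenvalues. They exist for all $n$ (subsection \ref{linear}). For $n=3$ the pair $\mathbf s,\mathbf t$, suitably ordered, is an example by \cite[Theorem 5.8]{Kim}.

\begin{theorem}\label{thmmany}
Let $\cC\subset\cD$ be multicurves with $\cD\neq\emptyset$. Let the pieces of $\cD$ be $Y_1,\dots,Y_r$ and $P_1,\dots,P_l$, where each $P_j$ is a pair of pants with given internal coordinates. Let $\cG$ be the graph whose vertices are the pieces and whose edges are the curves of $\cD\setminus\cC$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all length functions $L_1,\dots,L_r$ such that $L_i$ fills $Y_i$, the list consisting of the $L_i$, the functions $\lambda_1(\xi),\dots,\lambda_{n-1}(\xi)$ for $\xi\in\cC$, and the internal coordinates of all $P_j$ can be completed.
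\item[(ii)] Every component of $\cG$ contains a vertex $P_j$ or a cycle of odd length.
\end{enumerate}
\end{theorem}

A loop counts as an odd cycle, and the $\lambda_i(\xi)$ may be replaced by any basis of their span. Take $n=3$, $r=0$, and let $\cC=\cD$ be a pants decomposition. We recover the theorem of \cite{CJK}, with all $10g-10$ canonical Goldman coordinates in place of $8g-8$. This special case follows quickly from the known charts and Lemma \ref{internal}. The substance of our results lies in the non-simple curves, and to our knowledge they are new even for $n=2$.

The conjugate coordinates are constructed as flow times, and we have no closed formula for them. We do not treat groups other than $\PSL_n(\R)$, and we prove Theorems \ref{thmone} and \ref{thmmany} only for finitely many closed curves.

\subsection{About the proofs}
The action-angle principle of \cite{CJK} starts from a Lagrangian fibration, and we do not have one. We use a global flow box instead. If the flow of $L$ crosses a coordinate hypersurface once and always in the same direction, then $L$ can be exchanged for one of the coordinates (Lemma \ref{exchange}).

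The hypersurface comes from Proposition \ref{monotone}. If $L$ fills $Y$, then every twist coordinate along $\partial Y$ increases strictly along the flow of $L$, however complicated the motion inside $Y$ is. This is a consequence of total positivity. For $n=2$ it is close to Kerckhoff's observation that left earthquakes move points at infinity in one direction \cite{Ker}, and to the fact that lengthening a boundary can lengthen all interior curves \cite{Parlier}.

In Theorem \ref{thmone} the hypersurface must also be invariant under the flows of the $\phi_j$. We find it by separating convex sets. Here we use the convexity of length functions in shear coordinates, due to Bestvina-Bromberg-Fujiwara-Souto \cite{BBFS} for $n=2$ and to Gupta \cite{Gup} in general. The Weyl group symmetry of the Fock-Goncharov space turns independence of the differentials into disjointness of the convex sets.

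For Theorem \ref{thmmany} we use self-folded triangles to make the monotone twist coordinates linear. The odd cycle condition then gives a Jacobian matrix with positive principal minors. Theorem \ref{thmfill} is proved last, by approximating currents with closed curves.

\section{Hitchin components and their coordinates}
This section collects the known results that we use. We write $\widetilde\Sigma$ for the universal cover and $F$ for the equivariant flag curve on $\partial\widetilde\Sigma$ of a Hitchin representation. It is continuous and positive, and it sends attracting fixed points to attracting flags \cite{Lab,FG}. The subspace of dimension $i$ is $F^i(p)$. Let $\fa\subset\R^n$ be the space of vectors with sum zero, and $\fa^+$ the cone of strictly decreasing ones. The restriction of a Hitchin representation to a piece $Y$ lies in the Hitchin component $\Hit_n(Y)$ of Labourie-McShane \cite{LM}.

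\subsection{Length functions and geodesic currents}\label{currents}
A geodesic current is a $\pi_1(\Sigma)$-invariant Radon measure on the oriented geodesics of $\widetilde\Sigma$. Equivalently, it is a finite measure on $T^1\Sigma$ invariant under the geodesic flow. We need the following facts.
\begin{enumerate}
\item[(L1)] Locally on $\Hit_n(\Sigma)$, the $\ell^k_\gamma$ are the periods of a H\"older function on $T^1\Sigma$ that depends analytically on $\rho$ \cite[Proposition 6.2]{BCLS}. Integrating it defines $\ell^k_\mu$. Thus $\ell^k_\mu$ is analytic, and its value and differential at a point are continuous in $\mu$.
\item[(L2)] A current carried by the geodesics in a piece $Y$ is a limit of weighted closed geodesics in $Y$ \cite{Sig}.
\item[(L3)] For each $[\rho]$ there is a current $\nu$ such that $\ell_\mu([\rho])=i(\nu,\mu)$ for all $\mu$, where $i$ is the intersection number \cite{MZ}.
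\item[(L4)] A subset of the Hitchin component of a closed surface on which each $\ell_\gamma$ is bounded is relatively compact \cite{Par}.
\item[(L5)] Each $[\rho]\in\Hit_n(Y)$ extends to a Hitchin representation $\widehat\rho$ of the double of $Y$. Each $\widehat\rho(\delta)$ is given by a fixed word in elements $\rho(\gamma)$ and in the involutions $J_\xi$, $\xi\subset\partial Y$. Here $J_\xi=\operatorname{diag}(1,-1,1,\dots)$ in the eigenbasis of $\rho(\xi)$ \cite[\S9.2.2]{LM}.
\end{enumerate}

The next lemma is a form of the structure theorem of Burger-Iozzi-Parreau-Pozzetti \cite{BIPP}. We recall the argument.

\begin{lemma}\label{structure}
Let $\mathcal K$ be the support of a current. There is a multicurve $\cD$, which is the union of the boundaries of some of its pieces $Y_1,\dots,Y_r$, with the following properties. The geodesics of $\mathcal K$ that meet $Y_i$ lie in $Y_i$ and fill it. The other geodesics of $\mathcal K$ cross no geodesic of $\mathcal K$.
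\end{lemma}
\begin{proof}
Work in $\widetilde\Sigma$ with the equivalence relation on $\mathcal K$ generated by crossing. Take a class with more than one member, and let $R$ be the interior of its convex hull. The members lie in $R$. A geodesic that crosses no member has the whole class on one side, so it misses $R$. Hence any other class lies in one complementary half-plane of $R$, and the regions of different classes are disjoint.

The class is open in $\mathcal K$. So its members that are recurrent in $T^1\Sigma$ are dense in it, and they end in the limit set of the stabilizer $\Gamma_R$ of $R$. Thus $R/\Gamma_R$ is the interior of the convex core of $\Gamma_R$. It embeds in $\Sigma$, so it has finite area, and it has no cusps. It is therefore bounded by simple closed geodesics. These finitely many subsurfaces are the $Y_i$.
\end{proof}

\subsection{Review of the Fock-Goncharov coordinates}
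Let $Y$ be a piece of a nonempty multicurve. Choose an ideal triangulation of $Y$ whose edges spiral to each boundary curve in the direction of its orientation. A \emph{framing} of a local system on $Y$ is an invariant flag at each boundary component.

\begin{theorem}[Fock-Goncharov \cite{FG}]\label{FG}
The triangle and shear invariants identify the space of positive framed local systems on $Y$ with a vector space $E_Y$.
\begin{enumerate}
\item[(a)] The logarithms of the eigenvalues along a boundary component $\xi$, in the order given by the framing, form a linear map $x_\xi:E_Y\to\fa$. The set where all $x_\xi$ lie in $\fa^+$ is $\Hit_n(Y)$.
\item[(b)] If the entries of $x_\xi$ are distinct, then every reordering of the eigenlines at $\xi$ gives another positive framing.
\item[(c)] Consider a triangulated polygon, finite or infinite, with a positive configuration of flags. To an edge co-oriented into a triangle one can assign equivariantly a basis, defined up to a common scalar, whose $i$th vector lies in $F^i(\text{left end})\cap F^{n-i+1}(\text{right end})$. If a path enters and leaves a triangle through distinct edges with bases $B$ and $B'$, then $B'=BT$ with $\det T=1$. The matrix $T$ is upper triangular if the two edges share the left end, and lower triangular otherwise. Each minor of $T$ not forced to vanish by triangularity is a nonempty sum, with positive coefficients, of exponentials of linear functions of the invariants.
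\end{enumerate}
\end{theorem}

For (a) and (c) see \cite[\S9]{FG} and \cite[\S9]{LM}. For (b) see also \cite[Theorem 1.2]{GS}; the surfaces excluded there are handled by passing to a finite cover. Left and right may be interchanged in (c) by reversing the bases. By the Cauchy-Binet formula, a product of matrices $T$ in which both shapes occur is \emph{totally positive}, that is, all its minors are positive.

\subsection{Linear charts}\label{linear}
Let $\cD$ be a nonempty multicurve, with all pieces triangulated as above. Let $E\subset\bigoplus_YE_Y$ be the subspace on which the two sides of each $\xi\in\cD$ give the same $x_\xi$. Put
\[
x=(x_\xi):E\to\fa^{\cD},\qquad\Omega=(\fa^+)^{\cD},\qquad d=\dim\fa^{\cD}.
\]
Spectral functions of $\cD$ are linear functions of $x$. Let $h_{\xi,i}\in\fa^{\cD}$ be the vector $e_i-e_{i+1}$ in the factor $\xi$.

For each $\xi\in\cD$ fix a lift $\widetilde\xi$, going from $b$ to $a$. Fix triangles $(a,p,q)$ on its left and $(a,p',q')$ on its right. Let $v(p)\in F^1(p)$ be a nonzero vector, written in an eigenbasis of $\rho(\xi)$ ordered by decreasing eigenvalues. Put $\chi_i(p)=v_i(p)/v_{i+1}(p)$, and define
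\begin{align*}
\tau_{\xi,i}&=\log|\chi_i(p)|-\log|\chi_i(p')|,\\
\sigma_\xi&=\log|\chi_{n-1}(q)-\chi_{n-1}(p)|-\log|\chi_{n-1}(q')-\chi_{n-1}(p')|.
\end{align*}
These do not depend on the scaling of the eigenbasis. Up to sign, the $\tau_{\xi,i}$ are closed leaf invariants of Bonahon-Dreyer \cite{BD14}, the ones used in \cite{CJK} to normalize the twist-bulge parameters.

\begin{theorem}[{\cite[Theorem 1.1]{SWZ}, \cite[Theorem 1.1]{SZ}}]\label{SWZ}
There are a symplectic vector space $V$, a linear surjection $V\to E$ with kernel of dimension $d$, and a symplectic diffeomorphism from $\Hit_n(\Sigma)$ onto $\{x\in\Omega\}\subset V$. Under it, $V\to E$ is restriction to the pieces, and each $\sigma_\xi$ is linear.
\end{theorem}

Let us explain the last assertion. Besides the coordinates on $E$, the chart of \cite{SWZ} uses the symplectic closed edge invariants. They are defined like $\tau_{\xi,i}$, with $F(p)$ replaced by $uF(q)$, and likewise on the right. Here $u$ is the unipotent map that fixes $F(a)$ and sends $F(p)$ to $F(b)$. It acts on $\chi_{n-1}$ as the translation by $-\chi_{n-1}(p)$. So the invariant with $i=n-1$ is $\pm\sigma_\xi$.

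By \cite[\S4.5]{CJK}, $x$ is the moment map of the free action by twist flows. This action preserves the restrictions to the pieces, and the reduced form is the direct sum of the forms of the pieces. In particular $x$ is onto, and the twist fields span the kernel of $V\to E$. Let $z_Y$ be a linear projection of $E_Y$ onto the common kernel of its maps $x_\xi$. Then $x$ and $z=(z_Y)$ extend to linear coordinates $(x,y,z)$ on $V$ with
\begin{equation}\label{adapted}
\omega=\sum_{j=1}^d\der y_j\wedge\der x_j+\sum_Y\omega_Y.
\end{equation}
Here $x_1,\dots,x_d$ are any linear coordinates on $\fa^\cD$, and $\omega_Y$ is a constant symplectic form in $z_Y$, which we take to be standard. We call these coordinates \emph{adapted} to $\cD$.

\section{Tools from symplectic geometry}
We prove two elementary lemmas that produce new Darboux coordinates from old ones. The Hamiltonian vector field $\X_H$ is defined by $\omega(\X_H,\cdot)=\der H$. In coordinates as in \eqref{adapted} we have $\X_Hy_j=\partial H/\partial x_j$ and $\X_Hx_j=-\partial H/\partial y_j$.

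\subsection{Exchanging coordinates}
The first lemma is a global version of the flow box construction.

\begin{lemma}\label{exchange}
Let $H=(H_1,\dots,H_r)$ be commuting functions on a symplectic manifold $(M^{2N},\omega)$, with joint flow $\Phi^t$. Assume that $r=1$ or that the flows are complete. Let $S$ be a submanifold of codimension $r$ and $\pi:S\to\R^{2N-2r}$ a smooth map such that
\begin{itemize}
\item the $\X_{H_i}$ span a complement of $TS$ along $S$,
\item each point of $M$ equals $\Phi^t(s)$ for exactly one pair $(t,s)$ with $s\in S$, and
\item $\pi^*\omega_0=\omega|_S$, and $(H,\pi)$ is injective on $S$.
\end{itemize}
Put $T(\Phi^t(s))=t$ and $\Pi(\Phi^t(s))=\pi(s)$. Then $(T,H,\Pi)$ is a global Darboux coordinate system, with $\omega=\sum\der T_i\wedge\der H_i+\Pi^*\omega_0$.
\end{lemma}
\begin{proof}
The map $(t,s)\mapsto\Phi^t(s)$ is a bijective local diffeomorphism from an open subset of $\R^r\times S$. So $T$ and $\Pi$ are smooth. The form $\omega-\sum\der T_i\wedge\der H_i-\Pi^*\omega_0$ is closed and has every $\X_{H_i}$ in its kernel. Hence it is invariant under the flow. It restricts to zero on $S$, so it vanishes. As $\omega$ is nondegenerate, $(T,H,\Pi)$ is a local diffeomorphism. It is injective by the last two hypotheses.
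\end{proof}

Note that a flow-invariant function on $M$ whose restriction to $S$ is a component of $\pi$ is one of the new coordinates.

\subsection{Changing internal coordinates}

\begin{lemma}\label{internal}
Let $(x,y,z',z'')$ be a global Darboux coordinate system with $\omega=\sum\der y_j\wedge\der x_j+\omega'+\omega''$, where $z''\in\R^{2m}$. Let $\bar x$ be a subset of the $x_j$, with values in a convex open set $U$. Let $\mathbf w:U\times\R^{2m}\to\R^{2m}$ be smooth, and suppose that each $\mathbf w(\bar x,\cdot)$ is a symplectic diffeomorphism. Then $(x,y-\beta,z',\mathbf w)$ is a global Darboux coordinate system for some smooth $\beta=\beta(\bar x,z'')$.
\end{lemma}
\begin{proof}
The form $\mathbf w^*\omega_0-\omega''$ on $U\times\R^{2m}$ is closed, so it equals $\der\theta$. The restriction of $\theta$ to each fiber $\{\bar x\}\times\R^{2m}$ is closed. After subtracting the differential of a fiberwise primitive, we have $\theta=\sum\beta_j\der x_j$. Then $\omega=\sum\der(y_j-\beta_j)\wedge\der x_j+\omega'+\mathbf w^*\omega_0$. The change of variables is invertible.
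\end{proof}

\section{Monotonicity and convexity}
In this section we study a length function in a linear chart. We first find the direction in which its flow moves the twist coordinates. Then we confine the motion of the remaining coordinates to a compact set.

\subsection{The Hamiltonian vector field of a length function}
Let $\gamma$ be a primitive closed geodesic and fix $k$. For a lift $\g$ of $\gamma$, let $Q_\g$ be the projection onto $F^k(\g^+)$ along $F^{n-k}(\g^-)$, taken modulo scalars. Set $\epsilon_\g(o,o')=1$ if $o$ is on the right of $\g$ and $o'$ on its left. Set it equal to $-1$ in the opposite case, and to $0$ otherwise. Choose $o\in\widetilde\Sigma$ on no lift of $\gamma$.

By Goldman \cite[Proposition 3.7]{G86}, $\X_{\ell^k_\gamma}$ is Poincar\'e dual to the cycle $\gamma$ with coefficient $Q_\g$. In other words, it is represented by $\dot\rho(\delta)=u(\delta)\rho(\delta)$, where
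\begin{equation}\label{cocycle}
u(\delta)=\sum_\g\epsilon_\g(o,\delta o)\,Q_\g.
\end{equation}
We fix the sign of $\omega$ so that this holds. The sign does not affect our theorems.

\begin{lemma}\label{variation}
Let $p$ be the attracting fixed point of $\delta\in\pi_1(\Sigma)$. Under \eqref{cocycle}, the velocity of the point $F^1(p)$ in projective space is $\sum_\g\epsilon_\g(o,p)\,Q_\g\cdot F^1(p)$.
\end{lemma}
\begin{proof}
The velocity $W$ satisfies $W=u(\delta)\cdot F^1(p)+\rho(\delta)_*W$. The solution is unique, because all eigenvalues of $\rho(\delta)_*$ on the tangent space at $F^1(p)$ are less than $1$ in modulus.

Apart from finitely many, the lifts that separate $o$ from $p$ cross the axis of $\delta$. They form finitely many sequences $\delta^j\g$, $j\ge0$. So the series converges geometrically. Its image under $\rho(\delta)_*$ is the same series with $o$ replaced by $\delta o$. Now $\epsilon_\g(o,p)=\epsilon_\g(o,\delta o)+\epsilon_\g(\delta o,p)$ unless $\g$ ends at $p$, and in that case $Q_\g\cdot F^1(p)=0$. So the series solves the equation.
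\end{proof}

\subsection{Monotonicity of the twist coordinates}
We keep the notation of subsection \ref{linear}.

\begin{lemma}\label{sign}
Let $a,b,c_-,p,c_+$ be distinct points of $\partial\widetilde\Sigma$ in cyclic order, in either direction. Let $Q$ be the projection onto $F^j(c_+)$ along $F^{n-j}(c_-)$, where $1\le j\le n-1$, and let $v=v(p)$. Then
\begin{equation}\label{kappa}
0<\frac{(Qv)_i}{v_i}-\frac{(Qv)_{i+1}}{v_{i+1}}<1,\qquad1\le i\le n-1.
\end{equation}
\end{lemma}
\begin{proof}
Consider a path crossing the edges $(a,b)$, $(a,c_-)$, $(c_+,c_-)$, $(c_+,p)$ in turn, and add one triangle beyond the last edge. We may assume that the first end of each edge is the left one. Let $B_0,\dots,B_3$ be the bases of Theorem \ref{FG}(c). The basis $B_0$ is an eigenbasis of $\rho(\xi)$, and we may compute \eqref{kappa} in it.

We have $B_2=B_0M$ with $M$ totally positive, and $B_3=B_2T$ with $T$ upper triangular. The last vector of $B_3$ spans $F^1(p)$. So $v=Mw$, where $w$ is the last column of $T$ and has positive entries. In the basis $B_2$, the map $Q$ keeps the first $j$ coordinates. Therefore
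\[
\frac{(Qv)_i}{v_i}=\frac{\sum_{s\le j}M_{is}w_s}{\sum_sM_{is}w_s}\in(0,1).
\]
The difference in \eqref{kappa} equals
\[
\frac1{v_iv_{i+1}}\sum_{s\le j<t}(M_{is}M_{i+1,t}-M_{it}M_{i+1,s})\,w_sw_t,
\]
which is positive.
\end{proof}

Let $\g$ be an oriented geodesic that strictly separates $\{a,b\}$ from $p$, with ends $c_\pm$ as in the lemma. Let $\kappa^k_i(\g,p)$ be the difference in \eqref{kappa}, with $j=k$ if $\g$ points to $c_+$ and $j=n-k$ otherwise. It is continuous in $\g$. For $L=\sum c_j\ell^{k_j}_{\gamma_j}$ put
\[
D_i(L,p)=\sum_jc_j\sum_\g\kappa_i^{k_j}(\g,p),
\]
where $\g$ runs over the lifts of $\gamma_j$ that strictly separate $\{a,b\}$ from $p$. We call a side of $\xi$ \emph{folded} if only one end of an edge of the triangulation spirals to $\xi$ from that side.

\begin{proposition}\label{monotone}
Let $\xi\in\cD$. Let $\phi$ be a spectral function of $\cD$, and let $L$ be a length function none of whose curves crosses or equals $\xi^{\pm1}$.
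\begin{enumerate}
\item[(a)] $\X_\phi\tau_{\xi,i}=\phi(h_{\xi,i})$ and $\X_\phi\sigma_\xi=\phi(h_{\xi,n-1})$.
\item[(b)] $\X_L\tau_{\xi,i}=D_i(L,p)+D_i(L,p')$.
\item[(c)] $\X_L\sigma_\xi$ is the sum of a left and a right term. The left term is $D_{n-1}(L,p)$ if the left side is folded. It is zero if no curve of $L$ crosses the edges $(a,p)$ and $(a,q)$. The same holds on the right.
\item[(d)] $D_i(L,p)\ge0$, with strict inequality if a curve of $L$ crosses the edge $(a,p)$. It is bounded on $\Hit_n(\Sigma)$ if no curve of $L$ crosses $\cD$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (b) and (c) we may take $L=\ell^k_\gamma$. Choose $o$ on $\widetilde\xi$. Then $u(\xi)=0$, so the eigenvalues and the eigenbasis of $\rho(\xi)$ are constant to first order. By Lemma \ref{variation}, the derivative of $\log|\chi_i(p)|$ is
\[
\sum_\g\epsilon_\g(o,p)\left(\frac{(Q_\g v)_i}{v_i}-\frac{(Q_\g v)_{i+1}}{v_{i+1}}\right).
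\]
Only lifts that separate $\widetilde\xi$ from $p$ contribute. If $\g$ points to $c_+$, then $\epsilon_\g(o,p)=1$. Otherwise $\epsilon_\g(o,p)=-1$, and $1-Q_\g$ is the projection onto $F^{n-k}(c_+)$ along $F^k(c_-)$. In both cases the term is $\kappa^k_i(\g,p)$. On the right of $\widetilde\xi$ the signs $\epsilon_\g$ are reversed. This proves (b).

If the left side is folded, then $q=\xi^{\pm1}p$. Hence
\[
\log|\chi_{n-1}(q)-\chi_{n-1}(p)|=\log|\chi_{n-1}(p)|+\log\bigl|e^{\pm(\lambda_{n-1}(\xi)-\lambda_n(\xi))}-1\bigr|.
\]
A lift of $\gamma$ separates $\widetilde\xi$ from $p$ exactly when it crosses $(a,p)$, and likewise for $q$. This proves (c) and the first part of (d). If $\gamma$ does not cross $\cD$, every such lift meets a fixed compact arc from $\widetilde\xi$ to the lift of $\cD$ that ends at $p$. So there are finitely many terms, each less than $1$.

For (a) we may take $\phi=\ell^k_\gamma$ with $\gamma\in\cD$. If $\gamma\ne\xi$, then (b) and (c) give zero. If $\gamma=\xi$, take $o$ just to the right of $\widetilde\xi$. Again $u(\xi)=0$. The lines $F^1(p')$ and $F^1(q')$ do not move, while $F^1(p)$ and $F^1(q)$ move by the projection onto the first $k$ eigenvectors. This gives (a).
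\end{proof}

\subsection{Convexity and properness}

\begin{lemma}\label{compact}
Let a generalized length function $L$ fill a piece $Y$. We allow $Y=\Sigma$.
\begin{enumerate}
\item[(a)] For each $\delta\in\pi_1(Y)$ there is a constant $C$ with $\ell_\delta\le CL$ on $\Hit_n(\Sigma)$.
\item[(b)] If $L$ is bounded and the eigenvalues along $\partial Y$ are constant on a subset of $\Hit_n(\Sigma)$, then its image in $\Hit_n(Y)$ is relatively compact.
\end{enumerate}
In particular, if $L$ fills $\Sigma$, then $L$ attains a minimum.
\end{lemma}
\begin{proof}
Each $\ell^k$ is a combination of the gaps $\lambda_i-\lambda_{i+1}$ with coefficients at least $1/n$. So $nL\ge\ell_\mu$, where $\mu$ is the sum of the currents in $L$. By (L3), it suffices for (a) to show that $i(\nu,\delta)\le C\,i(\nu,\mu)$ for all currents $\nu$.

Suppose that $\delta$ is not peripheral. The geodesics that meet a fundamental segment of its axis form a compact set $A$, and each of them crosses the support of $\mu$. By compactness there are $\epsilon>0$ and a ball $B\subset\widetilde\Sigma$ such that each member of $A$ is crossed inside $B$ by a set of $\mu$-measure at least $\epsilon$. Finitely many fundamental domains cover $B$. Hence $\epsilon\, i(\nu,\delta)\le\epsilon\,\nu(A)\le C\,i(\nu,\mu)$. A boundary curve is one of the two loops obtained by smoothing a figure eight in $Y$. Smoothing does not increase intersection numbers, so the peripheral case follows.

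If $Y=\Sigma$, then (b) follows from (a) and (L4). Otherwise lift the restricted representations to $\mathrm{SL}_n(\R)$. By (a), the trace of each element of $\pi_1(Y)$ is bounded. The involution $J_\xi$ in (L5) is a polynomial in $\rho(\xi)$ whose coefficients depend only on the eigenvalues. So the trace of each $\widehat\rho(\delta)$ is bounded. Applying this to powers of $\delta$ bounds its length. Now use (L4) on the double.
\end{proof}

\begin{proposition}\label{convex}
Let $Y$ be a piece of $\cD\ne\emptyset$, and let $f$ be a length function whose curves lie in $Y$. Then $f$, regarded as a function on all of $E_Y$, is analytic, convex and Lipschitz. The Lipschitz constant is at most a fixed multiple of the weighted hyperbolic length of its curves. If $f$ fills $Y$, then $f$ is a proper function of the variables $(x_\xi)_{\xi\subset\partial Y}$ and $z_Y$.
\end{proposition}
\begin{proof}
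The convexity argument is that of \cite{BBFS,Gup}. Let $\gamma\subset Y$ pass through $s$ triangles. Since the dual graph is a spine of $Y$, the number $s$ is comparable to the length of $\gamma$. As $\gamma$ is not peripheral, it turns both left and right. So its holonomy is a totally positive product $M$ of $s$ matrices from Theorem \ref{FG}(c). The top eigenvalue of $\wedge^kM$ is simple by the Perron-Frobenius theorem, so $\ell^k_\gamma$ is analytic. Moreover
\[
\ell^k_\gamma=\lim_{j\to\infty}\tfrac1j\log\Tr(\wedge^kM)^j.
\]
The trace is a positive sum of exponentials of linear functions of norm $O(js)$. The logarithm of such a sum is convex and $O(js)$-Lipschitz. This proves the first two assertions.

Suppose that $f$ fills $Y$. Lemma \ref{compact}(a) gives $\|x_\xi\|\le Cf$ for $\xi\subset\partial Y$ on the part of $E$ where $x\in\Omega$. By Theorem \ref{FG}(b) and continuity, this holds on all of $E$. If $f$ were not proper, convexity would give a nonzero direction in the stated variables along which $f$ is nonincreasing from every starting point. The $x_\xi$ are constant in this direction. A ray in this direction starting from a Hitchin representation contradicts Lemma \ref{compact}(b).
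\end{proof}

It follows that a length function $L$ whose curves do not cross $\cD$ is a Lipschitz function of $(x,z)$ in adapted coordinates. Its flow preserves $x$ and has bounded speed. So the flow is complete.

\begin{lemma}\label{cross}
If a length function $L$ commutes with a spectral function $\phi$, then no curve of $L$ crosses a curve on which $\phi$ depends.
\end{lemma}
\begin{proof}
The flow of $\phi$ twists along each curve on which $\phi$ depends by a nonzero element of $\fa$ \cite{G86}. Suppose that a period of the axis of $\gamma$ crosses $s\ge1$ lifts of these curves. Cut the quadrilaterals between consecutive lifts into two triangles, equivariantly under $\gamma$. By Theorem \ref{FG}(c), the holonomy of $\gamma$ at time $t$ is conjugate to
\[
e^{tA_1}M_1\cdots e^{tA_s}M_s,
\]
where the $M_j$ are totally positive and the $A_j$ are nonzero traceless diagonal matrices. Let $a_j>0$ be the sum of the $k$ largest entries of $A_j$. The trace of the $k$th exterior power is at least $ce^{t\sum a_j}$ for some $c>0$. So $\ell^k_\gamma\to\infty$ along the flow. As $L$ is constant along the flow, $\gamma$ is not a curve of $L$.
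\end{proof}

\section{Global Darboux coordinates on $\Hit_n(\Sigma)$}
We now prove the three theorems. In each case we construct a cross-section of the flow and apply Lemma \ref{exchange}.

\subsection{Proof of Theorem \ref{thmone}}
Suppose that the functions can be completed. Then they are independent, and their brackets are constant. The $\phi_j$ commute with each other. They also commute with $L$, because their flows are complete and $L>0$.

Conversely, suppose that the functions commute and are independent. Apply Lemma \ref{structure} to the curves of $L$. Add to the resulting multicurve the remaining simple curves of $L$, and the curves on which some $\phi_j$ depends. By Lemma \ref{cross} we obtain a multicurve $\cD$. It is nonempty, since otherwise $L$ would fill $\Sigma$ and have a critical point. In coordinates adapted to $\cD$ we have
\[
L=f(x',z')+l(x).
\]
Here $l$ is linear and $f$ is the contribution of the filled pieces. The variable $z'$ collects their $z_Y$, and $x'$ collects the $x_\xi$ for $\xi$ in the set $\cD'$ of their boundary curves. Write $z=(z',z'')$. If there is no filled piece, all our functions are linear, and linear algebra completes them. So assume that there is one.

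Let $E'$ be the quotient of $E$ with coordinates $(x',z')$. By Proposition \ref{convex}, $f$ is nonnegative, analytic, convex and proper on $E'$. It is strictly convex, since otherwise it would be affine on a whole line. Hence the set $K$ of values of $\der f$ is open and convex in $E'^*\subset E^*$ \cite[Theorem 26.5]{R}. It contains $0$. Regard $h_{\xi,i}$ as a vector of $E$ with $z=0$, and put
\[
K^+=\{\eta\in K\mid\eta(h_{\xi,i})>0\text{ for all }\xi\in\cD'\text{ and all }i\}.
\]
This set is nonempty, convex and open in $E'^*$. Let $\Lambda\subset E^*$ be the span of the $\phi_j$.

\begin{lemma}\label{disjoint}
The affine subspace $\Lambda-l$ does not meet $K^+$.
\end{lemma}
\begin{proof}
Suppose that $\eta=\phi-l\in K^+$ with $\phi\in\Lambda$. Then $\eta$ depends only on $x'$, and $f-\eta$ attains its minimum at some $(x'_0,z'_0)$. Let $\bar f(x')=\min_{z'}f(x',z')$. This function is convex and therefore continuous. By Theorem \ref{FG}(b), it is invariant under permutations of the entries of each $x_\xi$.

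Fix $h=h_{\xi,i}$ with $\xi\in\cD'$. Let $\alpha$ be the $i$th entry minus the $(i+1)$st entry of the $\xi$-component of $x'_0$. Transposing these entries gives $x'_0-\alpha h$. Since $x'_0$ minimizes $\bar f-\eta$, we get $\alpha\,\eta(h)\ge0$. So $\alpha\ge0$.

The function $\bar f$ lies above its supporting affine function of slope $\eta$ and below $f(\cdot,z'_0)$. So it is differentiable at $x'_0$, with derivative $\eta$. If $\alpha=0$, then $t\mapsto\bar f(x'_0+th)$ is even, and $\eta(h)=0$. Thus $\alpha>0$.

It follows that all components of $x'_0$ lie in $\fa^+$. Hence $(x'_0,z'_0)$ is the image of a point of $\Hit_n(\Sigma)$. At that point $\der L=\der\phi$, which contradicts independence.
\end{proof}

\begin{lemma}\label{clock}
There are a vector $e\in E$ annihilated by $\Lambda$, a smooth function $\tau$ on $\Hit_n(\Sigma)$ and a constant $C$ such that $0<\X_L\tau\le C$, and $\X_\phi\tau=\phi(e)$ for every spectral function $\phi$ of $\cD$.
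\end{lemma}
\begin{proof}
By Lemma \ref{disjoint} and \cite[Theorem 11.2]{R}, some hyperplane contains $\Lambda-l$ and has $K^+$ strictly on one side. That is, there is $e\in E$ annihilated by $\Lambda$ with $\eta(e)+l(e)>0$ for $\eta\in K^+$. Since $K^+\ne\emptyset$, \cite[Theorem 21.1]{R} gives multipliers $c_{\xi,i}\ge0$, $\xi\in\cD'$, such that $w=e-\sum c_{\xi,i}h_{\xi,i}$ satisfies
\begin{equation}\label{mult}
\eta(w)+l(e)\ge0\qquad\text{for all }\eta\in K.
\end{equation}
If all $c_{\xi,i}$ vanish, then \eqref{mult} is strict. Indeed, its left side is then an affine function of $\eta$ that is nonnegative on the open set $K$ and not identically zero.

Let $\tau_0$ be a linear function on $V$ such that $-\X_{\tau_0}$ projects to $w$. Put $\tau=\tau_0+\sum c_{\xi,i}\tau_{\xi,i}$. Proposition \ref{monotone} gives $\X_\phi\tau=\phi(e)$ and
\[
\X_L\tau=\der f(w)+l(e)+\sum c_{\xi,i}\,\X_f\tau_{\xi,i}.
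\]
Each $\xi\in\cD'$ has a filled piece on at least one side. So $\X_f\tau_{\xi,i}$ is positive and bounded, by Proposition \ref{monotone}(b) and (d). Also $\der f(w)$ is bounded, because $f$ is Lipschitz. Together with \eqref{mult}, this proves the lemma.
\end{proof}

The lemma shows that $\tau=\sum x_j(e)y_j+\psi(x,z)$ for some smooth $\psi$. We have $x(e)\ne0$, since otherwise $\X_L\tau$ would vanish wherever $z'$ minimizes $f(x',\cdot)$. Choose the coordinates $x_j$ so that $x_1(e)=1$, $x_j(e)=0$ for $j\ge2$, and $\phi_1,\dots,\phi_m$ occur among $x_2,\dots,x_d$. The field $\X_L$ does not depend on $z''$ and does not move $z''$. So we may replace $\psi(x,z',z'')$ by $\psi(x,z',0)$ and keep the bounds on $\X_L\tau$. Now
\[
\tau=y_1+\psi(x,z').
\]

We first make $\tau$ a coordinate. Along $\X_\tau$ the coordinate $x_1$ decreases with unit speed, while $x_2,\dots,x_d$ and $z''$ are constant. Since $|\X_\tau L|\le C$ and $f$ is proper, $z'$ stays bounded on bounded time intervals. The velocity of $y$ is a continuous function of $(x,z')$. Therefore every maximal integral curve covers the whole interval in which its $x_1$-line meets $\Omega$.

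Since $\Omega$ is convex, a partition of unity gives a smooth function $s(x_2,\dots,x_d)$ that picks a point in each of these intervals. Every integral curve meets $S_1=\{x_1=s\}$ exactly once, transversally. Moreover
\[
\omega|_{S_1}=\sum_{j\ge2}\der\Bigl(y_j+y_1\frac{\partial s}{\partial x_j}\Bigr)\wedge\der x_j+\sum_Y\omega_Y.
\]
The functions in this expression, together with $\tau$, separate the points of $S_1$. Lemma \ref{exchange} gives a global Darboux coordinate system $(T,\tau,\Pi)$ in which $x_2,\dots,x_d$ are components of $\Pi$.

Next we exchange $T$ for $L$. The flow of $L$ is complete and preserves $x$, $z''$ and $f$. So along each orbit $(x,z)$ stays in a compact set. As $\X_L\tau$ is a positive continuous function of $(x,z)$, it is bounded away from zero on the orbit. Hence each orbit meets $S_2=\{\tau=0\}$ exactly once, transversally.

On $S_2$ we have $\omega=\Pi^*\omega_0$. The fibers of $\Pi|_{S_2}$ are integral curves of $\X_\tau$, and $L$ is strictly monotone along them. So $(L,\Pi)$ is injective on $S_2$. Lemma \ref{exchange} now gives a global Darboux coordinate system that contains $L$ and $x_2,\dots,x_d$. This proves Theorem \ref{thmone}. \qed

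\subsection{Proof of Theorem \ref{thmmany}}
Suppose that (ii) fails. Then some component of $\cG$ is bipartite and has only vertices $Y_i$. Give these vertices signs $\epsilon_i=\pm1$ that alternate along edges. Take any length functions $L_i$ that fill the $Y_i$. Fix $x\in\Omega$, and choose each $z_{Y_i}$ to minimize $L_i$. At such a point
\[
\der L_i=\sum_{\xi\subset\partial Y_i}\sum_k a_{i,\xi,k}\,\der\ell^k_\xi
\]
for some numbers $a_{i,\xi,k}$. Let $A$ exceed all of them, and add $\sum_{\xi,k}(A-a_{i,\xi,k})\ell^k_\xi$ to $L_i$. The new $L_i$ are length functions that fill the $Y_i$. At our point, $\sum\epsilon_i\der L_i$ involves only the $\der\ell^k_\xi$ with $\xi\in\cC$. So (i) fails.

Now assume (ii), and let $L_1,\dots,L_r$ be given. In each component of $\cG$ without a vertex $P_j$, choose an embedded odd cycle and orient it. If $Y_i$ lies on a chosen cycle, let $\xi_i$ be the outgoing edge. Otherwise let $\xi_i$ be the first edge of a shortest path from $Y_i$ to the union of the $P_j$ and the chosen cycles. The curves $\xi_1,\dots,\xi_r$ are distinct.

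Mark the side of $\xi_i$ that faces $Y_i$, and mark both sides of each edge of a chosen cycle. No piece has more than two marked sides. Extend $\cD$ to a pants decomposition $\cP$. A pair of pants can be triangulated so that two prescribed sides are folded: join both to the third boundary component, and join the third to itself. So we can triangulate the pants of $\cP$ with all marked sides folded. Put
\[
J_{ij}=\X_{L_j}\sigma_{\xi_i}.
\]

\begin{lemma}\label{Pmatrix}
At every point, all principal minors of $J$ are positive.
\end{lemma}
\begin{proof}
We use Proposition \ref{monotone}. It gives $J_{ij}=0$ unless $\xi_i\subset\partial Y_j$. The boundary curves in $L_j$ contribute a nonnegative amount. Each marked side of $\xi_i$ that faces $Y_j$ contributes a positive amount, since $L_j$ fills $Y_j$. Hence $J_{ii}>0$. Row $i$ has at most one other nonzero entry, in the column of the other end of $\xi_i$. This entry is positive if $\xi_i$ lies on a chosen cycle.

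Expand a principal minor over permutations. A permutation contributes only if each of its nontrivial cycles is one of the chosen cycles. These have odd length, so the permutation is even and its term is positive. The identity does contribute.
\end{proof}

Take coordinates $(x,y,z)$ adapted to $\cP$. Let the $x_j$ be dual to a basis that begins with $h_{\xi_1,n-1},\dots,h_{\xi_r,n-1}$ and in which each vector belongs to one curve. We arrange that the $\lambda_i(\xi)$, $\xi\in\cC$, are among the $x_j$. By Theorem \ref{SWZ} and Proposition \ref{monotone}(a), $\sigma_{\xi_i}-y_i$ is a linear function of $(x,z)$.

Add linear combinations of $x_1,\dots,x_r$ to the components of $z$, so that they commute with the $\sigma_{\xi_i}$. Then add such combinations to the $\sigma_{\xi_i}$, so that they commute with each other. The corrected $\sigma_{\xi_i}$ can be taken as $y_1,\dots,y_r$ in a new linear Darboux system $(x,y,z)$. Finally, use Lemma \ref{internal} to replace the $z_{P_j}$ by the given internal coordinates, with $\bar x$ the coordinates that belong to $\cD$.

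The range of the resulting system is still the product of $(\fa^+)^\cP$ and a vector space. For $i\le r$, the difference $y_i-\sigma_{\xi_i}$ depends only on the eigenvalues along $\cD$ and the restrictions to the $P_j$. These are preserved by the flows of $L_1,\dots,L_r$. Therefore
\begin{equation}\label{jac}
\frac{\partial L_j}{\partial x_i}=\X_{L_j}y_i=J_{ij},\qquad1\le i,j\le r.
\end{equation}

In coordinates adapted to $\cD$, the function $L_i$ depends only on $x$ and $z_{Y_i}$. So the $L_i$ commute and have complete flows. By Proposition \ref{convex}, each orbit of the joint flow $\Phi^t$ is relatively compact modulo the twist flows along $\cD$. These twist flows preserve $L_j$ and $\der\sigma_{\xi_i}$, and hence $J$. Thus $J^{-1}$ is bounded along each orbit. By \eqref{jac} and Hadamard's global inverse function theorem, the map
\[
t\mapsto(y_1,\dots,y_r)(\Phi^t[\rho])
\]
is a diffeomorphism of $\R^r$ for each $[\rho]$. So $S=\{y_1=\dots=y_r=0\}$ satisfies the first two hypotheses of Lemma \ref{exchange}.

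Let $\pi$ consist of all coordinates other than $x_1,y_1,\dots,x_r,y_r$. Then $\pi^*\omega_0=\omega|_S$. Since the $\xi_i$ are distinct, each fiber of $\pi$ in $S$ is a product of intervals in $x_1,\dots,x_r$. A smooth map on such a box is injective if all principal minors of its Jacobian matrix are positive, by Gale-Nikaido \cite[Theorem 4]{GN}. By \eqref{jac} and Lemma \ref{Pmatrix}, $(L_1,\dots,L_r,\pi)$ is injective on $S$.

Lemma \ref{exchange} applies. The $\lambda_i(\xi)$ for $\xi\in\cC$ and the internal coordinates are flow-invariant components of $\pi$, so they remain coordinates. This proves (i). \qed

\subsection{Proof of Theorem \ref{thmfill}}
If $L$ fills $\Sigma$, it has a critical point by Lemma \ref{compact}, and it cannot be a coordinate. Suppose that it does not fill, and apply Lemma \ref{structure} to its support.

If there is no filled piece, the support is a geodesic lamination. Extend it to a maximal one. In the corresponding Bonahon-Dreyer coordinates, $L$ is linear by \cite[\S7]{BD17}, and $\omega$ is constant by \cite[Theorem 1]{BSZ}. A nonzero linear function on a symplectic vector space can be completed.

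Otherwise there is a filled piece $Y\ne\Sigma$. Let $\cD=\partial Y$ and pick $\xi\in\cD$. Write $L=f+L'$, where $f$ is the part carried by the geodesics in $Y$. By (L1) and (L2), $f$ is a limit of length functions with curves in $Y$, and $L'$ is zero or a limit of length functions with curves disjoint from $Y$. The differentials converge as well. By Proposition \ref{convex}, the approximations are uniformly Lipschitz in coordinates adapted to $\cD$. So the flow of $L$ is complete, and it preserves $x$ and $f$.

Extend $\cD$ to a pants decomposition $\cP$, and triangulate so that both sides of $\xi$ are folded. Passing to the limit in Proposition \ref{monotone}, we see that $\X_{L'}\sigma_\xi\ge0$, and that $\X_f\sigma_\xi$ depends only on the restriction to $Y$.

We claim that $\X_f\sigma_\xi>0$. Say that $Y$ is on the left of $\xi$, and write $f=\sum_k\ell^k_{\mu_k}$. Let $U$ be the open set of geodesics that strictly separate $\{a,b\}$ from $p$. The functions $\kappa^k_{n-1}(\cdot,p)$ are positive and continuous on $U$. Their integrals are therefore lower semicontinuous in the current, and
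\[
\X_f\sigma_\xi\ge\sum_k\int_U\kappa^k_{n-1}(\g,p)\,\der\mu_k(\g).
\]
Since $f$ fills $Y$, the geodesics that cross $(a,p)$ have positive measure for some $\mu_k$. Those that end at $b$ are not recurrent, so they have measure zero. Almost all the others lie in $U$. This proves the claim.

By Lemma \ref{compact}(b), along an orbit of $\X_L$ the restriction to $Y$ stays in a compact set. So $\X_L\sigma_\xi$ is bounded below by a positive constant on each orbit. Hence each orbit meets $S=\{\sigma_\xi=0\}$ exactly once, transversally.

Extend $\sigma_\xi$ to linear Darboux coordinates in the chart of $\cP$. Let $\pi$ consist of those other than $\sigma_\xi$ and its conjugate. As the chart is convex, the fibers of $\pi|_S$ are intervals parallel to $\X_{\sigma_\xi}$. On them $L$ is strictly monotone. Lemma \ref{exchange} completes the proof. \qed

\appendix
\section{Two length functions that cannot be completed}
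Here we show that Theorem \ref{thmone} does not extend to two length functions. Let $n=2$ and $g=2$. Let $\xi_1$ be a separating simple closed geodesic. On one side take simple closed geodesics $\alpha$ and $\beta$ that cross once. On the other side take a simple closed geodesic $\xi_2$. In the remaining pair of pants, let $\delta$ be the figure eight around the two copies of $\xi_2$.

\begin{appprop}\label{counter}
The functions $L_1=\ell_\alpha+\ell_\beta+\ell_{\xi_2}$ and $L_2=\ell_\delta+3\ell_{\xi_2}$ commute and are independent everywhere, but they cannot be completed.
\end{appprop}
\begin{proof}
Use Fenchel-Nielsen lengths $x_1,x_2,s$ and twists $y_1,y_2,t$ along $\xi_1,\xi_2,\alpha$. After rescaling, $\omega=\der y_1\wedge\der x_1+\der y_2\wedge\der x_2+\der t\wedge\der s$ by \cite{W}. Put $C=\cosh(x_1/4)$. For a suitable origin of $t$, hyperbolic trigonometry gives
\[
\cosh\frac{\ell_\beta}2=\cosh\frac t2\sqrt{1+\frac{C^2}{\sinh^2(s/2)}},\qquad
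\cosh\frac{\ell_\delta}2=2\cosh^2\frac{x_2}2+\cosh\frac{x_1}2.
\]
So $L_1$ and $L_2$ commute. The function $f=s+\ell_\beta$ satisfies
\begin{equation}\label{slope}
0<\frac{\partial f}{\partial x_1}\le\frac{\sinh(x_1/4)}{2\sqrt{\sinh^2(s/2)+C^2}},
\end{equation}
with equality when $t=0$. Since $\sinh(\ell_\delta/2)\ge1+\cosh(x_1/2)$, the ratio
\[
R(x_1,x_2)=\frac{\partial L_2/\partial x_1}{\partial L_2/\partial x_2}
\]
satisfies $0<R\le\frac13\tanh(x_1/4)$. It tends to $0$ as $x_2\to\infty$.

The differentials can be dependent only where $f$ is critical in $(s,t)$. This happens at $t=0$, $\sinh^2(s/2)=C$. There \eqref{slope} gives $\partial f/\partial x_1\ge\tanh(x_1/4)/(2\sqrt2)>R$, while $\partial L_1/\partial x_2=1$. So the differentials are independent.

Fix $x_1$. For large $c$, the level $f=c$ is a periodic orbit in the $(s,t)$-plane. Along it
\[
\dot s^2=1-\frac{C^2}{\sinh^2(s/2)\sinh^2((c-s)/2)}.
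\]
The right side is concave in $s$ and vanishes at the ends of an interval $[s_0,c-s_0]$. Let $2w$ be the length of this interval, so that $w\to\infty$ as $c\to\infty$. We have $|\dot s|\le1$, so the period is at least $4w$. For large $c$, concavity gives $\dot s^2\ge(s-s_0)/(2w)$ when $s\le c/2$. So for fixed $A$, the time spent in $\{s\le A\}$ during a period is $O(\sqrt w)$. By \eqref{slope}, the mean value $\bar R(c)>0$ of $\partial f/\partial x_1$ over a period tends to $0$ as $c\to\infty$.

We can therefore choose $c$, and then $x_2$, so that $R(x_1,x_2)=\bar R(c)$. After one period $T_0$, the flow of $L_1$ has translated $(y_1,y_2)$ by $T_0(R,1)$ and restored the other coordinates. The flow of $L_2$ translates $(y_1,y_2)$ in the same direction, so running it backwards closes the path. In a global Darboux coordinate system containing $L_1$ and $L_2$, the coordinate conjugate to $L_1$ would change by $\pm T_0$ along this closed path. This is impossible.
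\end{proof}

\end{document}
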